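\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Sum formulas from divided powers}
\author{Claude}
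\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jantzen's sum formula for Weyl modules and of
Andersen's sum formula for tilting modules. It covers reductive groups in
every positive characteristic as well as quantum groups at roots of unity.

Both formulas follow from an Euler type formula for the Ext groups between
integral Weyl modules. We obtain this formula by computing the index of one
bar complex in another. The integers $m$ in the sum formulas turn out to be
the factors of the factorials in the divided powers. No reduction to rank one
is needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a reductive algebraic group $G$ in characteristic $p>0$. Jantzen's sum
formula adds up the characters of the terms in the Jantzen filtration of a
Weyl module for $G$. Jantzen \cite{JCJ} proved it for $p$ not too small.
Andersen \cite{Asum} reached all $p$ by factoring the canonical map from a
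Weyl module to the dual Weyl module through the cohomology of line bundles,
one simple reflection at a time. This is the proof presented in
\cite[II.8]{RAG} and in the survey \cite{Asurv}. Kaiser and K\"ohler \cite{KK}
gave a proof by Arakelov geometry for groups without factors of type $G_2$,
$F_4$ or $E_8$.

A second sum formula, due to Andersen \cite{Atilt,Atiltsum}, concerns the
homomorphisms from a Weyl module to a tilting module. Kulkarni \cite{Kul}
identified the coefficients in Jantzen's formula with Euler characteristics
of Ext groups between integral Weyl modules, and computed these directly for
$GL_n$. Andersen and Kulkarni \cite{AK} computed them in general, again by
the factorization into rank one maps. They deduced both sum formulas for all
$p$, together with the quantum analogues.

Here we prove these results of \cite{AK} by a direct count. The Ext groups in
question are cohomology groups of a Borel subgroup. They are therefore built
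from certain weight spaces of the bar complex of the divided power algebra
$\cU$ of its unipotent radical. Inside $\cU$ lies the ordinary enveloping
algebra $\cU'$, and the bar complex of $\cU'$ is exact in these weights,
simply because they are not sums of distinct negative roots. So the Euler
characteristic is given by the index of one bar complex in the other. In the
PBW bases this index is a product of factorials, and a geometric series turns
it into the sum formula.

The count is Proposition \ref{key}. It replaces the Borel--Weil--Bott theorem,
the rank one homomorphisms and their binomial coefficients, the factorization
along a reduced expression, and the separate treatment of the torsion and
free parts of the intermediate cohomology modules. We use only the standard
facts listed in Section 2 and the Chevalley--Eilenberg resolution. The quantum
case needs one further step, which we carry out in Section 6.

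The passage from Ext groups to sum formulas is not new. Lemma \ref{kul} is
Kulkarni's, the proof of Theorem \ref{tilt} shortens an argument from
\cite{Atiltsum,AK}, and the change of variables in Theorem \ref{euler} is
that of \cite[Proposition 4.9]{AK}. We include all proofs. Comparing the
cohomology of a unipotent group with that of its Lie algebra is also an old
idea, see \cite{FP}, and the filtration in Section 6 is the one of De Concini
and Kac \cite{DCK}, which Ginzburg and Kumar \cite{GK} applied to cohomology.
What we have not found in earlier work is the index computation and its use
at the antidominant weight $w_0\cdot\mu$.

\section{Notation}

\subsection{Roots and weights}
The group $G$ is connected and reductive over an algebraically closed field
$k$ of characteristic $p$. Let $T\subset B$ be a maximal torus and a Borel
subgroup, $R$ the root system, and $R^+=\{\beta_1,\dots,\beta_N\}$ the
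positive system for which $B$ has roots $-R^+$. We write $X\supset X^+$ for
the weights and the dominant weights, and $\le$ for the usual order on $X$.
The Weyl group $W$ has length function $l$ and longest element $w_0$. We put
$w\cdot\xi=w(\xi+\rho)-\rho$, where $2\rho=\beta_1+\dots+\beta_N$.

For $\xi\in X$ the Weyl character $\chi(\xi)\in\Z[X]$ is defined by
\begin{equation}\label{weyl}
\chi(\xi)\,D=\sum_{w\in W}(-1)^{l(w)}e^{w\cdot\xi},
\qquad D=\prod_{\beta\in R^+}(1-e^{-\beta}).
\end{equation}
For $\lambda\in X^+$ put $\eps(\xi,\lambda)=(-1)^{l(x)}$ if
$\xi=x\cdot\lambda$ with $x\in W$, and $\eps(\xi,\lambda)=0$ if there is no
such $x$. Then $\chi(\xi)=\sum_{\lambda\in X^+}\eps(\xi,\lambda)\chi(\lambda)$.

Choose a $W$-invariant inner product on $X\otimes\R$ and set
$\kappa(\xi)=(\xi+\rho,\xi+\rho)$. This function is invariant under the dot
action. For $\beta\in R$ and $n\in\Z$ we have
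\begin{equation}\label{norm}
\kappa(\xi-n\beta)-\kappa(\xi)
=(\beta,\beta)\,n\,\bigl(n-\langle\xi+\rho,\beta^\vee\rangle\bigr).
\end{equation}
Since $\kappa(\mu)-\kappa(\lambda)=(\mu-\lambda,\mu+\lambda+2\rho)$, we also have
\begin{equation}\label{mono}
\kappa(\lambda)<\kappa(\mu)\quad\text{whenever }\lambda,\mu\in X^+
\text{ and }\lambda<\mu .
\end{equation}

\subsection{Divisors}
Until Section 6 the ring $A$ is $\Z$ or $\Z_p$. Let $\mathcal D(A)$ be the
free abelian group on its maximal ideals. A nonzero $a\in A$ has a divisor
$\di(a)\in\mathcal D(A)$. An $A$-module $M\simeq\bigoplus_iA/(a_i)$ of finite
length has the divisor $\di(M)=\sum_i\di(a_i)$. If $M$ is graded by $X$, we
put $\di_T(M)=\sum_\nu\di(M_\nu)e^\nu$. The coefficient of a prime $\pi$ in
$\di$ is written $\di_\pi$.

Call a sequence $H^\bullet$ of $A$-modules \emph{finite} if $\bigoplus_iH^i$
has finite length, and in that case put
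$$e(H^\bullet)=\sum_i(-1)^i\di(H^i).$$
If two of the three sequences making up a long exact sequence are finite,
then so is the third, and $e$ is additive. A finite complex has the same $e$
as its cohomology.

\subsection{Weyl modules and Ext groups}\label{facts}
Let $G_A\supset B_A$ be the split group schemes over $A$ corresponding to
$G\supset B$. Write $A_\nu$ for the $B_A$-module of rank one with weight
$\nu$, and $H^j$ for the derived functors of induction from $B_A$ to $G_A$.
For $\mu\in X^+$ let $\Delta(\mu)$ and $\nabla(\mu)=H^0(A_\mu)$ be the Weyl
module and the dual Weyl module over $A$. A bar, as in $\bar\Delta(\mu)$,
denotes extension of scalars to $k$. We use the following facts from
\cite[II.2, II.4, II.5, II.8 and II.B]{RAG}, in which $\lambda,\mu\in X^+$.

\begin{enumerate}
\item[(S1)] Both $\Delta(\mu)$ and $\nabla(\mu)$ are free over $A$ with
character $\chi(\mu)$. There is an injective homomorphism
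$c_\mu:\Delta(\mu)\to\nabla(\mu)$ which is bijective in weight $\mu$. The
simple $G_A$-modules killed by a prime $\pi$ of $A$ are the socles
$L_\pi(\mu)$ of the modules $\nabla(\mu)/\pi\nabla(\mu)$. The other
composition factors of such a module are $L_\pi(\nu)$ with $\nu<\mu$.

\item[(S2)] (Kempf vanishing and Serre duality.) We have
$H^N(A_{w_0\cdot\mu})\simeq\Delta(\mu)$, and $H^j(A_{w_0\cdot\mu})=0$ for
$j\ne N$.

\item[(S3)] We have $\Hom_{G_A}(\Delta(\lambda),\nabla(\lambda))=Ac_\lambda$,
and all other groups $\Ext^i_{G_A}(\Delta(\lambda),\nabla(\mu))$ vanish. If a
$G_A$-module $M$ is free of finite rank over $A$ and has no weight
$>\lambda$, then $\Ext^i_{G_A}(\Delta(\lambda),M)=0$ for $i>0$, and
restriction to weight $\lambda$ gives
$$\Hom_{G_A}(\Delta(\lambda),M)\simeq M_\lambda,\qquad
\Hom_{G_A}(M,\nabla(\lambda))\simeq\Hom_A(M_\lambda,A).$$
\end{enumerate}
We put $Q(\mu)=\Coker(c_\mu)$. This module has finite length.

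\subsection{Divided powers}
Let $\mathfrak n$ be the Lie algebra of the unipotent radical of $B_A$. It has
a Chevalley basis $F_1,\dots,F_N$ with $F_i$ of weight $-\beta_i$. For
$\ba=(a_1,\dots,a_N)\in\N^N$, where $0\in\N$, put
$$F^{\ba}=F_1^{a_1}\cdots F_N^{a_N},\qquad \ba!=a_1!\cdots a_N!,\qquad
|\ba|=a_1\beta_1+\dots+a_N\beta_N .$$
The distribution algebra $\cU$ of the unipotent radical has the $A$-basis
$F^{(\ba)}=F^{\ba}/\ba!$, see \cite[II.1.12]{RAG}. By the PBW theorem the
elements $F^{\ba}$ form an $A$-basis of a subalgebra $\cU'\subset\cU$, namely
the enveloping algebra of $\mathfrak n$.

\section{The cohomology of the Borel subgroup}

\subsection{The bar complex}\label{bar}
Let $I\subset\cU$ be the span of the $F^{(\ba)}$ with $\ba\ne0$. For
$\xi\in X$ we define a complex $C(\cU,\xi)$ by
$$C^n(\cU,\xi)=\Hom_A\bigl((I^{\otimes n})_{-\xi},A\bigr),$$
with differential dual to
$$x_1\otimes\dots\otimes x_n\longmapsto\sum_{i=1}^{n-1}(-1)^i\,
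x_1\otimes\dots\otimes x_ix_{i+1}\otimes\dots\otimes x_n .$$
It is a bounded complex of free $A$-modules of finite rank. The complex
$C(\cU',\xi)$ is defined in the same way. For $\nu,\eta\in X$ we have the
usual description
\begin{equation}\label{hoch}
\Ext^\bullet_{B_A}(A_\nu,A_\eta)\simeq H^\bullet\bigl(C(\cU,\nu-\eta)\bigr).
\end{equation}
Indeed, the $B_A$-modules form a full subcategory of the $X$-graded
$\cU$-modules, and this subcategory contains every graded module with weights
in $\eta+\N R^+$. Coinduction from graded $A$-modules preserves this condition
on weights. So $A_\eta$ has a resolution by injective graded $\cU$-modules
which are all $B_A$-modules. Hence the Ext groups may be computed among graded
$\cU$-modules, and the bar resolution of $A_\nu$ gives \eqref{hoch}.

\subsection{The index computation}
We work with formal series in the $e^{-\gamma}$, $\gamma\in\N R^+$, with
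coefficients in $\Z$ or $\mathcal D(A)$. Recall $D$ from \eqref{weyl} and put
$$S=\sum_{\beta\in R^+}\sum_{m>0}\di(m)\,e^{-m\beta}.$$

\begin{prop}\label{key}
Let $\xi\in X$ with $\xi\not\le2\rho$. Then $H^\bullet(C(\cU,\xi))$ is finite,
and $e\bigl(H^\bullet(C(\cU,\xi))\bigr)$ is the coefficient of $e^{-\xi}$ in
$DS$.
\end{prop}

\begin{proof}
Write $C=C(\cU,\xi)$ and $C'=C(\cU',\xi)$.

\emph{Step 1.} The complex $C'$ is exact. In fact, $A$ has the graded free
resolution $\cU'\otimes\Lambda^\bullet\mathfrak n$ over $\cU'$, by
\cite[XIII.7]{CE}. So the cohomology of $C'$ is also the cohomology of a
complex with terms $\Hom_A((\Lambda^n\mathfrak n)_{-\xi},A)$. These terms are
zero, because every sum of distinct positive roots is $\le2\rho$.

\emph{Step 2.} The module $(I^{\otimes n})_{-\xi}$ has the basis
$F^{(\ba^1)}\otimes\dots\otimes F^{(\ba^n)}$, where the $\ba^r\in\N^N$ are
nonzero and $|\ba^1|+\dots+|\ba^n|=\xi$. Multiplying each basis element by
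$\ba^1!\cdots\ba^n!$ gives the corresponding basis for $\cU'$. Hence
restriction $C\to C'$ is injective, and
\begin{equation}\label{index}
\di(C'^{\,n}/C^n)=\sum_{\ba^1,\dots,\ba^n}
\bigl(\di(\ba^1!)+\dots+\di(\ba^n!)\bigr).
\end{equation}
By Step 1 we have $H^{n+1}(C)\simeq H^n(C'/C)$. Thus $H^\bullet(C)$ is finite
and
\begin{equation}\label{alt}
e(H^\bullet(C))=\sum_{n\ge1}(-1)^{n-1}\di(C'^{\,n}/C^n).
\end{equation}

\emph{Step 3.} Put $P=\sum_{\ba}e^{-|\ba|}=D^{-1}$. The factor $m$ occurs in
$a_i!$ exactly when $a_i\ge m$, and the sum of the $e^{-|\ba|}$ with
$a_i\ge m$ is $e^{-m\beta_i}P$. Therefore
$$\sum_{\ba}\di(\ba!)\,e^{-|\ba|}=PS .$$
It follows that \eqref{index} is the coefficient of $e^{-\xi}$ in
$n(P-1)^{n-1}PS$. So \eqref{alt} is the coefficient of $e^{-\xi}$ in
\[
\sum_{n\ge1}n(1-P)^{n-1}PS=P^{-2}PS=DS.\qedhere
\]
\end{proof}

\begin{rem}
For $SL_2$ and $\xi=m\beta_1$ with $m\ge2$, the proposition gives
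$\di(m)-\di(m-1)$. When $m=2$ the complex is $A\xrightarrow{-2}A$ in degrees
$1$ and $2$, coming from $F_1F_1=2F_1^{(2)}$.
\end{rem}

\section{Euler type formulas}

\subsection{Euler coefficients of Weyl modules}
For $\lambda\in X^+$ and a $G_A$-module $V$ we put
$$e_\lambda(V)=e\bigl(\Ext^\bullet_{G_A}(\Delta(\lambda),V)\bigr),$$
provided that this sequence is finite. Below, a formula for $e_\lambda(V)$
includes the assertion that it is defined.

\begin{prop}\label{raw}
If $\lambda,\mu\in X^+$ and $\mu\not\le\lambda$, then
$$e_\lambda(\Delta(\mu))=\sum_{\beta\in R^+}\sum_{m>0}
\eps(\mu-m\beta,\lambda)\di(m).$$
\end{prop}

\begin{proof}
Put $\eta=w_0\cdot\mu=w_0\mu-2\rho$. Induction is right adjoint to the exact
restriction functor, so there is a spectral sequence
$\Ext^i_{G_A}(V,H^j(A_\eta))\Rightarrow\Ext^{i+j}_{B_A}(V,A_\eta)$, see
\cite[I.4.5]{RAG}. By (S2) it gives
$$\Ext^i_{G_A}(\Delta(\lambda),\Delta(\mu))\simeq
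\Ext^{i+N}_{B_A}(\Delta(\lambda),A_\eta)\qquad\text{for all }i\in\Z .$$

As a $B_A$-module, $\Delta(\lambda)$ is filtered by the $A_\nu$, where $\nu$
runs through its weights with their multiplicities. Each such $\nu$ satisfies
$\nu-\eta\not\le2\rho$. Otherwise we would have $\nu\le w_0\mu$, and hence
$\mu\le w_0\nu\le\lambda$. By \eqref{hoch} and Proposition \ref{key}, the
quotient $A_\nu$ thus contributes the coefficient of $e^\eta$ in $e^\nu DS$.
Summing over $\nu$, we see that $(-1)^Ne_\lambda(\Delta(\mu))$ is the
coefficient of $e^\eta$ in
$$\chi(\lambda)DS=\sum_{w\in W}\sum_{\beta\in R^+}\sum_{m>0}
(-1)^{l(w)}\di(m)\,e^{w\cdot\lambda-m\beta}.$$
Now $w\cdot\lambda-m\beta=\eta$ is equivalent to
$w_0w\cdot\lambda=\mu-m(-w_0\beta)$. Since $-w_0$ permutes $R^+$ and
$(-1)^{N+l(w)}=(-1)^{l(w_0w)}$, the formula follows.
\end{proof}

\subsection{The Euler type formula}
For $\lambda,\mu\in X^+$ put
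\begin{align*}
E(\lambda,\mu)&=\sum_{\beta\in R^+}\ 
\sum_{0<m<\langle\mu+\rho,\beta^\vee\rangle}\eps(\mu-m\beta,\lambda)\di(m),\\
E'(\lambda,\mu)&=\sum_{\gamma\in R^+}\ 
\sum_{n<0\text{ or }n>\langle\lambda+\rho,\gamma^\vee\rangle}
\eps(\lambda-n\gamma,\mu)\di(n).
\end{align*}
The next theorem is \cite[Theorem 4.6, Corollary 4.8 and
Proposition 4.9]{AK}.

\begin{thm}\label{euler}
Let $\lambda,\mu\in X^+$. Then $E(\lambda,\mu)=E'(\lambda,\mu)$, and both are
zero unless $\kappa(\lambda)<\kappa(\mu)$. Moreover,
\begin{enumerate}
\item[a)] $e_\lambda(\Delta(\mu))=E(\lambda,\mu)$ if $\lambda\ne\mu$,
\item[b)] $e_\lambda(Q(\mu))=-E(\lambda,\mu)$.
\end{enumerate}
\end{thm}

\begin{proof}
Consider the triples $(x,\beta,m)\in W\times R^+\times(\Z\setminus\{0\})$ with
$x\cdot\lambda=\mu-m\beta$, and let $\Sigma$ be the sum of
$(-1)^{l(x)}\di(m)$ over all of them. The substitution $w=x^{-1}$,
$n\gamma=-m\,x^{-1}\beta$ matches them bijectively with the triples
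$(w,\gamma,n)$ in the same product set which satisfy
$w\cdot\mu=\lambda-n\gamma$. It preserves the summand, because $n=\pm m$.
By \eqref{norm}, every matched pair satisfies
$$0<m<\langle\mu+\rho,\beta^\vee\rangle
\iff\kappa(\lambda)<\kappa(\mu)
\iff n<0\text{ or }n>\langle\lambda+\rho,\gamma^\vee\rangle .$$

Suppose $\kappa(\lambda)<\kappa(\mu)$. Then $E=\Sigma=E'$, and all triples
have $m>0$. Also $\mu\not\le\lambda$ by \eqref{mono}. So a) is
Proposition \ref{raw}.

Suppose $\kappa(\lambda)\ge\kappa(\mu)$. Then $E=0=E'$. If $\lambda\ne\mu$,
then $\Delta(\mu)$ has no weight $\ge\lambda$ by \eqref{mono}. So
$\Ext^\bullet_{G_A}(\Delta(\lambda),\Delta(\mu))=0$ by (S3), and a) holds.

For b), apply $\Hom_{G_A}(\Delta(\lambda),-)$ to
$0\to\Delta(\mu)\to\nabla(\mu)\to Q(\mu)\to0$ and use (S3). For
$\lambda\ne\mu$ we get $e_\lambda(Q(\mu))=-e_\lambda(\Delta(\mu))$. For
$\lambda=\mu$ we get $\Ext^\bullet_{G_A}(\Delta(\mu),Q(\mu))=0$.
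\end{proof}

\subsection{Modules of finite length}

\begin{lemma}[{\cite[1.4]{Kul}}]\label{kul}
If a $G_A$-module $V$ has finite length over $A$, then
$\di_T(V)=\sum_{\lambda\in X^+}e_\lambda(V)\chi(\lambda)$.
\end{lemma}

\begin{proof}
If the statement holds for two terms of a short exact sequence, then it holds
for the third. It holds for $V=\nabla(\nu)/\pi\nabla(\nu)$ with $\pi$ prime,
since $\di_T(V)=\di(\pi)\chi(\nu)$ by (S1) and
$e_\lambda(V)=\delta_{\lambda\nu}\di(\pi)$ by (S3). By (S1) and induction on
$\nu$ it holds for all $L_\pi(\nu)$, and hence for all $V$.
\end{proof}

Together with Theorem \ref{euler} b) this gives the following.

\begin{cor}\label{cokernel}
For all $\mu\in X^+$ we have
$$\di_T(Q(\mu))=-\sum_{\beta\in R^+}\ 
\sum_{0<m<\langle\mu+\rho,\beta^\vee\rangle}\di(m)\,\chi(\mu-m\beta).$$
\end{cor}

\section{Sum formulas}

\subsection{Elementary divisors}
Let $f:Y\to Z$ be an injective map between free $A$-modules of the same
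finite rank. Let $\bar Y^j\subset Y\otimes_Ak$ be the subspace spanned by the
image of $f^{-1}(p^jZ)$. Then
\begin{equation}\label{smith}
\sum_{j>0}\dim\bar Y^j=\di_p(\Coker f).
\end{equation}
To see this, choose bases in which $f$ is diagonal. An entry of $p$-adic
valuation $r$ contributes $r$ to each side. We write $\nu_p$ for the $p$-adic
valuation.

\subsection{Sum formula for Weyl modules}
The term $\bar\Delta(\mu)^j$ of the Jantzen filtration is the subspace of
$\bar\Delta(\mu)$ spanned by the image of $c_\mu^{-1}(p^j\nabla(\mu))$.

\begin{thm}\label{jantzen}
For all $p$ and all $\mu\in X^+$ we have
$$\sum_{j>0}\ch\bar\Delta(\mu)^j=-\sum_{\beta\in R^+}\ 
\sum_{0<m<\langle\mu+\rho,\beta^\vee\rangle}\nu_p(m)\,\chi(\mu-m\beta).$$
\end{thm}

\begin{proof}
Apply \eqref{smith} to $c_\mu$ in each weight, and take the coefficient of
$p$ in Corollary \ref{cokernel}.
\end{proof}

\subsection{Sum formula for tilting modules}
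Take $A=\Z_p$. Let $M$ be a tilting $G_A$-module, that is, a module with one
finite filtration by Weyl modules and another by dual Weyl modules. Every
tilting module for $G$ is $\bar M$ for a unique such $M$, see
\cite[II.E]{RAG}. Write $(M:\Delta(\mu))$ for the multiplicities in a Weyl
filtration, and for $\xi\in X$ put
$$[M:\chi(\xi)]=\sum_{\mu\in X^+}\eps(\xi,\mu)\,(M:\Delta(\mu)).$$

Fix $\lambda\in X^+$. Following \cite{Atilt}, we filter
$F_\lambda(M)=\Hom_{G_A}(\Delta(\lambda),M)$ by
$$F_\lambda(M)^j=\{\varphi\mid\psi\circ\varphi\in p^jAc_\lambda
\text{ for all }\psi\in\Hom_{G_A}(M,\nabla(\lambda))\}.$$
Let $\bar F_\lambda(M)^j$ be the span of the image of $F_\lambda(M)^j$ in
$F_\lambda(M)\otimes_Ak\simeq\Hom_G(\bar\Delta(\lambda),\bar M)$.

\begin{thm}\label{tilt}
For all $p$ we have
$$\sum_{j>0}\dim\bar F_\lambda(M)^j=-\sum_{\gamma\in R^+}\ 
\sum_{n<0\text{ \rm or }n>\langle\lambda+\rho,\gamma^\vee\rangle}
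\nu_p(n)\,[M:\chi(\lambda-n\gamma)].$$
\end{thm}

\begin{proof}
By (S3) and \eqref{mono}, $\Ext^1_{G_A}(\Delta(\mu),\Delta(\mu'))=0$ whenever
$\kappa(\mu)\ge\kappa(\mu')$. So we can reorder a Weyl filtration of $M$ to
obtain an exact sequence
$$0\to M'\to M\to M''\to0,$$
where $M'$ is filtered by the factors $\Delta(\mu)$ with
$\kappa(\mu)>\kappa(\lambda)$ and $M''$ by the others. No weight of $M''$ is
$>\lambda$.

By (S3), the groups $\Ext^i_{G_A}(\Delta(\lambda),M)$ and
$\Ext^i_{G_A}(\Delta(\lambda),M'')$ vanish for $i>0$. Also
$\Hom_{G_A}(\Delta(\lambda),M')=0$, since each factor of $M'$ embeds in some
$\nabla(\mu)$ with $\mu\ne\lambda$. Hence
$\Ext^i_{G_A}(\Delta(\lambda),M')=0$ for $i\ne1$, and we have an exact sequence
$$0\to F_\lambda(M)\xrightarrow{\ f\ }M''_\lambda\to
\Ext^1_{G_A}(\Delta(\lambda),M')\to0 .$$
Theorem \ref{euler} now shows that $\Coker f$ has finite length and that
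\begin{equation}\label{cokf}
\di(\Coker f)=-e_\lambda(M')
=-\sum_{\mu\in X^+}(M:\Delta(\mu))\,E'(\lambda,\mu).
\end{equation}
The sum may run over all $\mu$ because $E'(\lambda,\mu)=0$ for the factors of
$M''$.

Again by (S3), $\Hom_{G_A}(M',\nabla(\lambda))=0$. So the homomorphisms
$\psi:M\to\nabla(\lambda)$ factor through $M''$, and they correspond
bijectively to the linear forms $\psi_\lambda$ on $M''_\lambda$. Evaluation
on a highest weight vector gives
$\psi\circ\varphi=\psi_\lambda(f(\varphi))\,c_\lambda$. Therefore
$F_\lambda(M)^j=f^{-1}(p^jM''_\lambda)$, and the theorem follows from
\eqref{smith} and \eqref{cokf}.
\end{proof}

\section{Quantum groups}

\subsection{The setting}
We adopt the hypotheses of \cite[Section 6]{AK}. Thus $k$ is now any field of
characteristic $p\ge0$, with $p\ne2$, and with $p\ne3$ if $R$ has a component
of type $G_2$. The element $q\in k$ is a root of unity of order $l$ or $2l$,
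where $l$ is odd. The ring $A$ is $k[v,v^{-1}]$ or its localization at $v-q$,
and $k$ is an $A$-algebra via $v\mapsto q$.

Let $U_A$ be obtained by base change from Lusztig's $\Z[v,v^{-1}]$-form of the
quantum group of $R$. Put $\cU=U_A^-$ and $B_A=U_A^-U_A^0$, and let $X$ be the
weight lattice. We replace $G_A$-modules and $B_A$-modules by integrable
modules for $U_A$ and $B_A$, and we use the induction functor of \cite{APW}.
The facts (S1)--(S3) hold in this setting. They are the foundations also used
in \cite[Section 6]{AK}, and they come from \cite{APW,AW} together with the
general form of Kempf's theorem \cite{RH}; see \cite{Alink} for roots of unity
of even order. The proof of \eqref{hoch} is unchanged.

Normalize the inner product so that $d_\beta=(\beta,\beta)/2$ is $1$ for the
short roots of each component, and put
$$[m]_\beta=\frac{v^{d_\beta m}-v^{-d_\beta m}}{v^{d_\beta}-v^{-d_\beta}},
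\qquad \ba!=\prod_{i=1}^N\prod_{m=1}^{a_i}[m]_{\beta_i}.$$
Note that $[m]_\beta$ is nonzero in $A$ for $m\ne0$.

\subsection{The PBW basis}
For a suitable numbering of $R^+$, Lusztig's root vectors $F_i$ of weight
$-\beta_i$ have the following two properties.
\begin{enumerate}
\item[(Q1)] The elements $F^{(\ba)}=F^{\ba}/\ba!$ form a basis of
$U^-_{\Z[v,v^{-1}]}$, see \cite{L}.
\item[(Q2)] For $i<j$ there is an integer $c_{ij}$ such that
$F_jF_i-v^{c_{ij}}F_iF_j$ is a $\Q(v)$-linear combination of monomials
$F^{\ba}$ involving only $F_{i+1},\dots,F_{j-1}$, see \cite{LS,DCK}.
\end{enumerate}
Let $\prec$ be the lexicographic order on $\N^N$. It is compatible with
addition. Record the letters of a word in the $F_i$ by their multiplicity
vector in $\N^N$. By (Q2), interchanging two adjacent letters multiplies the
word by a power of $v$, modulo words with smaller multiplicity vector.
Induction along $\prec$ therefore gives
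\begin{equation}\label{straight}
F^{(\ba)}F^{(\bb)}=v^{c(\ba,\bb)}\frac{(\ba+\bb)!}{\ba!\,\bb!}F^{(\ba+\bb)}
+\sum_{\bc\prec\ba+\bb}z_{\bc}F^{(\bc)},
\end{equation}
where $c(\ba,\bb)=\sum_{i<j}c_{ij}a_jb_i$ is bilinear. By (Q1) all
coefficients lie in $\Z[v,v^{-1}]$, so \eqref{straight} holds in $\cU$. Let
$\gr\cU$ be the associated graded algebra. It has the same basis, and its
product is given by the first term in \eqref{straight}.

\subsection{The index computation}

\begin{prop}\label{qkey}
Proposition \ref{key} holds for $\cU=U_A^-$ with
$$S=\sum_{\beta\in R^+}\sum_{m>0}\di([m]_\beta)\,e^{-m\beta}.$$
\end{prop}

\begin{proof}
Give $F^{(\ba^1)}\otimes\dots\otimes F^{(\ba^n)}$ the degree
$\ba^1+\dots+\ba^n$. By \eqref{straight} the bar differential does not
increase this degree. So $C(\cU,\xi)$ has a finite filtration with associated
graded complex $C(\gr\cU,\xi)$. By additivity of $e$ it is enough to prove the
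proposition for $\gr\cU$.

In $\gr\cU$ the elements $F^{\ba}=\ba!\,F^{(\ba)}$ form a basis of a
subalgebra $\cU'$ with $F^{\ba}F^{\bb}=v^{c(\ba,\bb)}F^{\ba+\bb}$. Multiply
each basis element $F^{\ba^1}\otimes\dots\otimes F^{\ba^n}$ by the unit
$\prod_{r<s}v^{-c(\ba^r,\ba^s)}$. As $c$ is bilinear, this removes all powers
of $v$ from the bar differential. Hence $C(\cU',\xi)$ is isomorphic to the
corresponding complex for the polynomial ring $A[F_1,\dots,F_N]$. That ring is
the enveloping algebra of an abelian Lie algebra with weights
$-\beta_1,\dots,-\beta_N$. So $C(\cU',\xi)$ is exact by Step 1 of the proof of
Proposition \ref{key}. Steps 2 and 3 use only the bases $F^{\ba}$ and
$F^{(\ba)}$, and they apply with $[m]_{\beta_i}$ as the factors of $a_i!$.
\end{proof}

\subsection{The Euler type formula}
Sections 4 and 5 use only (S1)--(S3), \eqref{hoch} and Proposition \ref{key}.
The divisor $\di(m)$ attached there to a root $\beta$ now becomes
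$\di([m]_\beta)$. It is unchanged under the substitutions $m\mapsto-m$ and
$\beta\mapsto\pm w\beta$ made in Section 4. So the same proofs give the
following result, which contains \cite[Theorem 6.2]{AK}.

\begin{thm}\label{qeuler}
Theorem \ref{euler} and Corollary \ref{cokernel} hold for $U_A$, with
$\di([m]_\beta)$ and $\di([n]_\gamma)$ in place of $\di(m)$ and $\di(n)$. In
particular, for all $\lambda,\mu\in X^+$,
$$e_\lambda(Q(\mu))=-\sum_{\beta\in R^+}\ 
\sum_{0<m<\langle\mu+\rho,\beta^\vee\rangle}
\eps(\mu-m\beta,\lambda)\di([m]_\beta).$$
\end{thm}

\subsection{Sum formulas}
Let $A$ be the local ring, and define the filtrations of Section 5 using the
prime $v-q$ in place of $p$. Let $l_\beta$ be the order of $q^{2d_\beta}$. It
equals $l$, except that it is $l/3$ when $d_\beta=3$ divides $l$. If $p=0$ we
read $p^{\nu_p(m)}$ as $1$.

\begin{thm}\label{qsum}
Let $\lambda,\mu\in X^+$ and let $M$ be a tilting $U_A$-module. Then
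\begin{align*}
\sum_{j>0}\ch\bar\Delta(\mu)^j&=-\sum_{\beta\in R^+}\ 
\sum_{0<ml_\beta<\langle\mu+\rho,\beta^\vee\rangle}
p^{\nu_p(m)}\chi(\mu-ml_\beta\beta),\\
\sum_{j>0}\dim\bar F_\lambda(M)^j&=-\sum_{\gamma\in R^+}\ 
\sum_{n<0\text{ \rm or }nl_\gamma>\langle\lambda+\rho,\gamma^\vee\rangle}
p^{\nu_p(n)}[M:\chi(\lambda-nl_\gamma\gamma)].
\end{align*}
\end{thm}

\begin{proof}
By Theorem \ref{qeuler}, the proofs of Theorems \ref{jantzen} and \ref{tilt}
give the formulas of those theorems with $\nu_p(m)$ replaced by
$$\di_{v-q}([m]_\beta)=\di_{v-q}(v^{2d_\beta m}-1)-\di_{v-q}(v^{2d_\beta}-1),$$
and similarly for $\nu_p(n)$. The second term does not depend on $m$, and it
contributes nothing. Indeed, for $\xi\in X$ the involution
$m\mapsto\langle\xi+\rho,\beta^\vee\rangle-m$ changes the sign of
$\chi(\xi-m\beta)$, and with $\xi=\mu$ or $\xi=\lambda$ it preserves the
respective range of summation. The first term is $p^{\nu_p(m)}$ if $l_\beta$
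divides $m$, and $0$ otherwise, because $2d_\beta\ne0$ in $k$. Finally
$l_\beta\ne0$ in $k$, so we may substitute $ml_\beta$ for $m$ without changing
$p^{\nu_p(m)}$.
\end{proof}

\begin{rem}
Theorems \ref{jantzen}, \ref{tilt} and \ref{qsum} are Corollary 5.1,
Theorem 5.2 and Theorems 6.3--6.4 of \cite{AK}, up to the following
corrections to the arXiv version of that paper. Corollary 5.1 and Theorem 6.3
there omit the minus sign which their Theorems 4.6 and 6.2 produce; compare
\cite[Theorem 1.1]{Gr}. The upper bound in Theorem 6.3 must be imposed on $ml$
rather than on $m$. In type $G_2$ with $3\mid l$, the long roots require
$l/3$ in place of $l$.
\end{rem}

\end{document}
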